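# Exact solution of the initial value problem and factorized scattering in the large-$N$ Gross-Neveu model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fitzner and Thies conjectured a formula for the scattering of any number of baryons in the large-$N$ Gross-Neveu model. Dunne and Thies then constructed a larger family of transparent time-dependent Hartree-Fock solutions. Here we solve the renormalized Hartree-Fock equations, Dirac sea included, for a general initial state. The initial density matrix need only satisfy the gap equation and a short-distance regularity condition. We assume neither transparency, nor small amplitude, nor any particular behavior at spatial infinity. The gap equation is shown to be equivalent to the conservation of the triangular part of the density matrix. This reduces the dynamics to a time-independent Volterra equation and a linear integral equation, and proves that the solution is unique and exists for all times. We also prove that the scattering of composite states is fixed by one- and two-body input in hot and crystalline matter, and we derive the coefficients conjectured by Fitzner and Thies for any baryon number.

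## I. Introduction

The Gross-Neveu (GN) model [1] describes $N$ species of massless Dirac fermions in 1+1 dimensions, with Lagrangian

$$
\mathcal L=\bar\psi\, i\gamma^\mu\partial_\mu\psi+\frac{g^2}{2}(\bar\psi\psi)^2 . \tag{1}
$$

For $N\to\infty$ at fixed $Ng^2$, its real-time dynamics is governed by the time-dependent Hartree-Fock (TDHF) equations [2],

$$
(i\gamma^\mu\partial_\mu-S)\psi_\alpha=0,\qquad S=-g^2\sum_\beta^{\rm occ}\bar\psi_\beta\psi_\beta . \tag{2}
$$

Because of the Dirac sea, infinitely many orbits are coupled and the sum has to be renormalized.

Starting from the two-baryon solution [3], Fitzner and Thies [4] proposed a solution of (2) for collisions of any number of baryons and multi-baryon bound states, and tested it for up to eight baryons. Their formula contains only one- and two-baryon quantities, which they interpreted as factorized scattering of composite states. Dunne and Thies [5,6] subsequently proved a determinant formula which also covers breathers.

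These solutions have finitely many parameters. They require a reflectionless potential, an undisturbed Dirac sea and finely tuned bound state occupations. A baryon of the wrong shape, an incident wave packet of fermions, or a surrounding crystal lies outside their scope. The time-dependent problem with reflection is singled out as unsolved in Ref. [7], and we know of no later solution.

In this paper we solve the general initial value problem for (2). The result is exact in the sense of the inverse scattering method: a kernel is computed once from the initial state, and the fields at any space-time point then follow from a linear integral equation.

The paper is organized as follows. Section II reviews earlier work, and Sec. III formulates the renormalized problem. Section IV states the solution as an algorithm. Sections V–VIII contain the proof. Section IX treats factorized scattering in a medium. Section X gives examples, including the proof of the formulas of Ref. [4], and Sec. XI concludes.

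## II. State of the art

### A. Static solutions

Kinks, baryons and their bound states in the vacuum are known from inverse scattering theory [8,9], as are the twisted kinks of the chiral model [10,11]. For such static solutions the gap equation forces the potential to be reflectionless [7,11]. Dense matter forms a crystal [12], which has recently been studied with the Bethe ansatz as well [13]. Static solitons on finite-gap backgrounds were constructed in Ref. [14].

### B. Scattering in the vacuum

The solutions of Refs. [5,6] describe any number of twisted kinks, with GN baryons appearing as pairs of kinks. Takahashi extended them to matrix-valued mean fields [15]. In both cases one first constructs a transparent potential and then adjusts the occupation of its bound states.

### C. Related methods

The classical model with finitely many spinors is integrable [16]. Special algebro-geometric solutions of related self-consistent problems are also known [17]. For spatially homogeneous states, the mean-field dynamics is of BCS type and is solved by a $2\times2$ Lax matrix [18].

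Several earlier ideas enter our construction.

- The conserved operator of Sec. V extends the Lax matrix of Ref. [18] to inhomogeneous states. Its renormalization by point splitting is modelled on Lüscher's treatment of non-local charges [19].
- Section VII is a finite-interval version of the transformation operator method for the non-stationary Dirac equation [20]. A d'Alembert-type solution of similar spirit was given by Krichever for the principal chiral field [21].
- The transformation in Sec. IX is the standard dressing, or binary Darboux, transformation [22]. What we add is its self-consistency in a general medium.

## III. Dirac equation and density matrix

We use $\gamma^0=\sigma_1$, $\gamma^1=i\sigma_2$, $z=x-t$, $\bar z=x+t$, and set the vacuum fermion mass to 1. As in Ref. [5], we treat the chiral model, with complex mean field $\Delta$, together with the GN model, where $\Delta=S$ is real. The Dirac equation is

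$$
2i\bar\partial\psi_2=\Delta\psi_1,\qquad 2i\partial\psi_1=-\Delta^*\psi_2 , \tag{3}
$$

or equivalently

$$
i\partial_t\psi=h\psi,\qquad h=i\sigma_3\partial_x+M,\qquad M=\begin{pmatrix}0&\Delta^*\\ \Delta&0\end{pmatrix}.
$$

A function will be called *Hölder* if on each bounded set it is Hölder continuous with some positive exponent. For Hölder $\Delta$, iteration along the characteristics gives a unitary propagator $U(t)$, which takes Hölder data to Hölder solutions. It differs from the massless propagator

$$
(T_tf)(x)=\big(f_1(x+t),\,f_2(x-t)\big)
$$

by an integral operator with a locally bounded kernel supported in $|x-y|\le|t|$.

The state enters only through the flavor-averaged density matrix $\rho(x,y)=N^{-1}\sum^{\rm occ}\psi_\beta(x)\psi_\beta^\dagger(y)$. The Pauli principle requires $0\le\rho\le1$. In the vacuum, with $u=x-y$ and Bessel functions $\mathrm K_0,\mathrm K_1$,

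$$
2\pi\rho_{\rm vac}=\pi\delta(u)+i\sigma_3\,{\rm sgn}(u)\,\mathrm K_1(|u|)-\sigma_1\mathrm K_0(|u|). \tag{4}
$$

We consider all states with the same type of short-distance singularity,

$$
2\pi\rho(x,y)=\pi\delta(x-y)+i\sigma_3\,{\rm P}\frac1{x-y}+a(x,y), \tag{5}
$$

$$
a(x,y)=M(x)\,\ell(x-y)+r(x,y),\qquad \ell(u)=\ln\frac{|u|}2+\gamma_E ,
$$

where $M$ and $r$ are Hölder. This says that the modes of very high momentum are filled as in a Dirac sea of local mass $\Delta(x)$.

We regularize the self-consistency condition by point splitting, $\Delta(x)=-2Ng^2\rho_{21}(x,x-\epsilon)$. The vacuum fixes $\pi/Ng^2=-\ell(\epsilon)+o(1)$. After division by $Ng^2$ the logarithms cancel. What remains is the usual requirement [4,5] that the finite part of the condensate vanish:

$$
r_{21}(x,x)=0\quad\text{(chiral model)},\qquad {\rm Re}\,r_{21}(x,x)=0\quad\text{(GN model)}. \tag{6}
$$

A state is *admissible* if it obeys $0\le\rho\le1$, (5) and (6), with real $\Delta$ in the GN case. A *TDHF solution* is a potential $\Delta(x,t)$ together with states $\rho(t)=U(t)\rho(0)U(t)^\dagger$ which are admissible with this same $\Delta$. Here $\Delta$ and $r$ are required to be Hölder jointly in space and time.

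Two symmetries will be needed. The first is the reflection

$$
\psi\to\sigma_1\psi(x,-t),\qquad \Delta\to-\Delta^*(x,-t),\qquad \rho\to1-\sigma_1\rho(-t)\sigma_1 , \tag{7}
$$

under which $a\to-\sigma_1a\sigma_1$. The second is charge conjugation, $C\psi=\sigma_3\psi^*$:

$$
\Delta\to\Delta^*,\qquad \rho\to\rho^c=1-C\rho C,\qquad a\to-\sigma_3a^*\sigma_3 . \tag{8}
$$

## IV. General solution

A Volterra operator acts as $(Vf)(x)=\int_{-\infty}^xV(x,y)f(y)\,dy$, and its kernel is set to zero for $x<y$. On such kernels we define the linear map

$$
(\mathcal SF)(x,y)=\int_0^\infty\! du\int_0^\infty\! dv\;\sigma(u,v)\,F(x-u,y+v),\qquad
\sigma(u,v)=\int_0^\infty\! ds\,\frac{(uv)^{s-1}}{4^s\,\Gamma(s)^2}. \tag{9}
$$

Only the region $u+v\le x-y$ contributes. Given an admissible initial state, the solution for $t\ge0$ is obtained in four steps.

1. In the GN model, replace $\rho(0)$ by its charge conjugation even part $\bar\rho=(\rho+\rho^c)/2$. In either model, let $A_{ij}$ be the Volterra operator with kernel $a_{ij}(x,y)$ for $x>y$.

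2. Solve the time-independent equation
$$
Y=-i\,\mathcal S\big(A_{12}+A_{11}Y-YA_{22}-YA_{21}Y\big) \tag{10}
$$
for a Volterra operator $Y$ by iteration, starting from $Y_0(x,y)=\frac i2\Delta^*(x,0)$.

3. For a point $(x,t)$ and an initial spinor $f$, solve the following linear system on the interval $I=[z,\bar z]$:
$$
\begin{aligned}
\chi_1(s)+\int_z^s Y(s,s')\,\chi_2(s')\,ds'&=f_1(s),\\
\chi_2(s)-\int_s^{\bar z}Y(s',s)^*\,\chi_1(s')\,ds'&=f_2(s).
\end{aligned} \tag{11}
$$

4. With $Y_I$ the restriction of $Y$ to $I$, the spinor and the mean field are
$$
\psi(x,t)=\begin{pmatrix}\chi_1(\bar z)\\ \chi_2(z)\end{pmatrix},\qquad
\Delta^*(x,t)=-2i\Big[\big(1+Y_IY_I^\dagger\big)^{-1}Y_I\Big](\bar z,z). \tag{12}
$$

Negative times follow from the reflection (7).

**Theorem.** *For every admissible initial state of either model there is exactly one TDHF solution, and it exists for all real $t$. The iteration in step 2 converges uniformly on bounded sets, the system (11) is uniquely solvable, and the solution is given by (12). In particular, $\Delta(x,t)$ depends only on the restriction of $\rho(0)$ to $[x-|t|,\,x+|t|]$.*

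We prove this for the chiral model and return to the GN model in Sec. VIII C.

## V. Volterra operators and conservation law

### A. Rules of calculation

Let $\mathcal F$ be the space of Hölder functions which vanish for sufficiently negative $x$. Operator identities are understood on $\mathcal F$. We use three classes of Volterra operators, scalar or matrix valued:

- $\mathcal V$: the kernel is Hölder on the closed half plane $x\ge y$.
- $\mathcal V_0$: in addition $V(x,x)=0$, so that the kernel is Hölder on the whole plane.
- $\mathcal A$: operators $c\hat\ell+V$, where $c(x)$ is Hölder, $V\in\mathcal V$, and $\hat\ell$ has kernel $\ell(x-y)$.

Equality modulo $\mathcal V_0$ is denoted by $\simeq$. We also need the operator

$$
(Lf)(x)=-\lim_{\epsilon\to0}\Big[\int_\epsilon^\infty\frac{f(x-u)}u\,du+\ell(\epsilon)f(x)\Big]. \tag{13}
$$

It multiplies $e^{px}$ by $\ln 2p$, so $L=\ln(2\partial_x)$. For sufficiently large $R$,

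$$
(Lf)(x)=-\ell(R)f(x)-\int_0^R\frac{f(x-u)-f(x)}u\,du .
$$

If $f$ has Hölder exponent $\alpha$, a shift of its arguments by $\delta$ changes this integral by $O\big(\int_0^R\min(u,\delta)^\alpha\,du/u\big)=O(\delta^\alpha|\ln\delta|)$. Thus $L$ preserves Hölder continuity, also jointly in parameters.

All these operators are *causal*: if $f$ vanishes for $x<c$, so does its image. The following three rules also hold with Hölder dependence on a parameter $t$.

**(i)** *A product of two elements of $\mathcal A$ lies in $\mathcal V_0$. For $V\in\mathcal V$ one has $(1+V)^{-1}\in1+\mathcal V$.*

A kernel in $\mathcal A$ is a Hölder function of either argument with values in the locally square integrable functions of the other. The first claim therefore follows from the Cauchy-Schwarz inequality. The Neumann series gives $(1+V)^{-1}=1+V'$ with a locally bounded kernel. The identity $V'=-V+V^2+VV'V$ then shows that $V'\in\mathcal V$.

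**(ii)** *If $V\in\mathcal V$ and $v(x)=V(x,x)$, then $LV\simeq VL\simeq-v\hat\ell$.*

Let $J$ be the Volterra operator with kernel 1. Equation (13) gives $LJ=JL=-\hat\ell$. Moreover $V\simeq Jv\simeq vJ$ and $\hat\ell v\simeq v\hat\ell$. Finally, multiplication by $L$ from either side preserves $\mathcal V_0$, by the estimate above.

**(iii)** *If $W=1+V$ with $V\in\mathcal V$, and $K=\sigma_3L+iA$ with $A\in\mathcal A$, then*

$$
WKW^{-1}\simeq K+[\sigma_3,v]\,\hat\ell . \tag{14}
$$

This follows by applying (i) and (ii) to $WKW^{-1}-K=[V,K]W^{-1}$. If $A$ has kernel $M\ell+r$, conjugation thus replaces $M$ by $M-i[\sigma_3,v]$ and leaves $r(x,x)$ unchanged. In particular it preserves the gap equation.

### B. The conserved operator

To a state (5) we associate the causal operator

$$
K=\sigma_3L+iA , \tag{15}
$$

where $A$ is the Volterra operator with kernel $a$. It is the renormalized triangular part of the density matrix. For compactly supported Hölder spinors,

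$$
\langle\phi,K\psi\rangle=\lim_{\epsilon\to0}\Big[2\pi i\iint_{x-y>\epsilon}\phi^\dagger(x)\rho(x,y)\psi(y)\,dx\,dy-\ell(\epsilon)\int\phi^\dagger\sigma_3\psi\,dx\Big]. \tag{16}
$$

On such spinors the state is recovered as the quadratic form

$$
\rho=\frac12+\frac{K-K^\dagger}{2\pi i}. \tag{17}
$$

Now let $\phi$, $\psi$ and $\rho$ evolve with the same potential, with $\rho(t)$ of the form (5). For $x\neq y$ the mass terms cancel in the time derivative of $\phi^\dagger(x)\rho(x,y)\psi(y)$, leaving

$$
\partial_t(\phi^\dagger\rho\psi)=\partial_x(\phi^\dagger\sigma_3\rho\psi)+\partial_y(\phi^\dagger\rho\,\sigma_3\psi).
$$

No further smoothness is needed here, since each term $\phi_i^*\rho_{ij}\psi_j$ is continuously differentiable along its own characteristic.

The time derivative of the first term in (16) is therefore a flux through the line $x-y=\epsilon$. The pole in (5) commutes with $\sigma_3$ and drops out, so this flux is

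$$
-i\int dx\;\phi^\dagger(x)\big[\sigma_3,\;M(x)\ell(\epsilon)+r(x,x-\epsilon)\big]\psi(x-\epsilon).
$$

The time derivative of the second term is $+i\ell(\epsilon)\int\phi^\dagger[\sigma_3,M]\psi\,dx$. The logarithms cancel up to $O(\epsilon^\alpha\ln\epsilon)$, locally uniformly in $t$. Hence

$$
\frac d{dt}\langle\phi,K\psi\rangle=-i\int dx\;\phi^\dagger\,[\sigma_3,r(x,x)]\,\psi .
$$

Since $r(x,x)$ is hermitian, the gap equation of the chiral model holds at all times if and only if

$$
K(t)\,U(t)=U(t)\,K(0). \tag{18}
$$

By causality and the finite speed of propagation, (18) extends from compactly supported spinors to $\mathcal F$. Thus $K$ is a Lax operator for the TDHF problem.

## VI. The Riccati equation

We look for $Y\in\mathcal V$ such that the spinors $(Yg,g)$, $g\in\mathcal F$, form an invariant subspace of $K(0)$. By (15) this is equivalent to

$$
LY+YL=-i\big(A_{12}+A_{11}Y-YA_{22}-YA_{21}Y\big). \tag{19}
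$$

We now show that (19) has exactly one solution in $\mathcal V$.

By rules (i) and (ii), the logarithmic terms in (19) agree only if $Y(x,x)=\frac i2\Delta^*(x,0)$. We therefore write $Y=Y_0+X$ with $X\in\mathcal V_0$, and obtain

$$
LX+XL=F+B_1X+XB_2+XB_3X .
$$

The coefficients

$$
B_1=-i(A_{11}-Y_0A_{21}),\qquad B_2=i(A_{22}+A_{21}Y_0),\qquad B_3=iA_{21}
$$

belong to $\mathcal A$. The term $F$ is the right-hand side of (19) minus its left-hand side, evaluated at $Y_0$. Modulo $\mathcal V_0$ its kernel is $-ir_{12}(x,y)$. The gap equation at $t=0$ thus gives $F\in\mathcal V_0$.

The map $X\mapsto LX+XL$ is a convolution of the form (9), with a distribution supported in $u,v\ge0$ whose Laplace transform is $\ln 4pq$. On the other hand $\sigma\ge0$, and

$$
\iint\sigma(u,v)\,e^{-pu-qv}\,du\,dv=\int_0^\infty(4pq)^{-s}\,ds=\frac1{\ln 4pq}\qquad(p,q>\tfrac12).
$$

So $\mathcal S$ is the two-sided inverse of this map. The convolutions are associative because only $u+v\le x-y$ contributes. Consequently (19) is equivalent to (10), and to

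$$
X=\mathcal S\big(F+B_1X+XB_2+XB_3X\big). \tag{20}
$$

Equation (20) closes on every triangle $-R\le y\le x\le R$. We may therefore multiply the kernels $F$ and $B_j$ by a smooth cutoff of compact support which equals 1 on the triangle.

Let $\|X\|$ be the $C^\alpha(\mathbb R^2)$ norm of $e^{-\lambda(x-y)}X(x,y)$, with $\lambda\ge1$ and a sufficiently small $\alpha\le\frac12$. Since $\mathcal S$ is a positive superposition of translations,

$$
\|\mathcal SX\|\le\frac{\|X\|}{2\ln2\lambda}. \tag{21}
$$

Furthermore, with a constant $c_0$ independent of $\lambda$,

$$
\|F\|\le c_0,\qquad \|B_1X\|+\|XB_2\|\le c_0\|X\|,\qquad \|XB_3X'\|\le c_0\|X\|\,\|X'\|.
$$

The first bound uses $F=O(u^\alpha)$ for $u=x-y$, together with $u^\alpha e^{-\lambda u}(1-e^{-\lambda\delta})\le\delta^\alpha$. For the others, note that a shift by $\delta$ changes $\theta(u)e^{-\lambda u}$ by at most $\sqrt{2\delta}$ in $L^2$. The weighted kernels of the $B_j$ are therefore $C^\alpha$ functions of either argument with values in $L^1$, uniformly in $\lambda$. Together with their compact support, this gives the bounds.

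For large $\lambda$, the right-hand side of (20) is now a contraction of the unit ball. This proves existence on the triangle and convergence of the iteration.

The difference $D=X-X'$ of any two solutions obeys

$$
D=\mathcal S\big[(B_1+XB_3)D+D(B_2+B_3X')\big].
$$

Estimate (21) also holds for the weighted supremum norm on the triangle, so taking $\lambda$ large gives $D=0$. The solutions on different triangles therefore agree and define a unique $Y\in\mathcal V$.

## VII. Reconstruction of the potential

This section concerns the linear Dirac equation only. We show that Hölder potentials on $t\ge0$ correspond one-to-one to scalar kernels $Y\in\mathcal V$.

### A. From the potential to the kernel

Let $\Delta$ be Hölder. For a parameter $c$ and $z\ge c$, consider

$$
\begin{aligned}
w_1(z,\bar z;c)&=\frac i2\Delta^*(c,\bar z)+\frac i2\int_c^z\Delta^*(z',\bar z)\,w_2(z',\bar z;c)\,dz',\\
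w_2(z,\bar z;c)&=-\frac i2\int_z^{\bar z}\Delta(z,\bar z')\,w_1(z,\bar z';c)\,d\bar z',
\end{aligned}
$$

where $\Delta$ is written in light cone coordinates. Eliminating $w_2$ gives a Volterra equation in $z$. Its iteration converges factorially on bounded sets, and the solution is Hölder in all three variables. Differentiation shows that, for $g\in\mathcal F$,

$$
\psi=\begin{pmatrix}0\\ g(z)\end{pmatrix}+\int_{-\infty}^z w(z,\bar z;c)\,g(c)\,dc \tag{22}
$$

solves (3). Its initial value is $(Yg,g)$, with $Y(x,c)=w_1(x,x;c)$. We call this kernel $Y[\Delta]$. It involves $\Delta$ at $t\ge0$ only.

The kernel $Y=Y[\Delta]$ controls the supports of solutions. For $f\in\mathcal F$ and $t\ge0$,

$$
U(t)f=0\ \text{ on } x<c\quad\Longleftrightarrow\quad
\begin{cases}f=0&\text{on } x<c-t,\\ f_1=Yf_2&\text{on } x<c+t.\end{cases} \tag{23}
$$

To prove this, assume the left-hand side. Propagating backwards gives the first condition. Subtract the solution (22) with $g=f_2$, which vanishes on $x<c$ at time $t$. The remainder has initial value $(q,0)$ with $q=f_1-Yf_2$. Its upper component at $(x,t)$ is $q(x+t)$ plus an integral of $q$ over $y\le x+t$. This is a homogeneous Volterra equation for $q$, so $q=0$ below $c+t$. The converse follows from the same decomposition and the finite speed of propagation.

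Replacing $c$ by $c+t$ and letting $t$ vary, we obtain

$$
\psi=0\ \text{ for all } t\ge0,\ z<c\quad\Longleftrightarrow\quad f=(Yg,g)\ \text{ with } g=0\text{ on } x<c. \tag{24}
$$

### B. The kernel determines the potential

Suppose $Y[\Delta]=Y[\Delta']$. By (23), the unitary operator $U'(t)U(t)^\dagger$ and its inverse both preserve $L^2[c,\infty)$ for every $c$. This operator then commutes with all half-line projections, so it is multiplication by a matrix function.

It is also the identity plus an integral operator with a locally bounded kernel. On a bounded interval such an integral operator is compact, and a compact multiplication operator vanishes. Hence $U'(t)=U(t)$, and $\Delta'=\Delta$ for $t\ge0$.

### C. From the kernel to the potential

Let $Y\in\mathcal V$ be arbitrary. The operator on the left of (11) is the identity plus a compact anti-hermitian operator. It is thus invertible on $L^2(I)$ and, by the Fredholm alternative, on continuous functions.

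Let $G(z,\bar z)$ be the value of $\chi_1(\bar z)$ for the source $f=(Y(\cdot,z),0)$. Eliminating $\chi_2$ gives

$$
G=\big[(1+Y_IY_I^\dagger)^{-1}Y_I\big](\bar z,z),\qquad
G^*=\big[(1+Y_I^\dagger Y_I)^{-1}Y_I^\dagger\big](z,\bar z).
$$

After rescaling $I$ to $[0,1]$, the kernel and the source are Hölder functions of $(z,\bar z)$ in the supremum norm. Therefore $G$ is Hölder, and $G(x,x)=Y(x,x)$.

Now fix a continuous $f$ and differentiate (11) with respect to the end points. Only the limits of integration are differentiated. We find that

- $\partial\chi$ solves (11) with source $\big(Y(\cdot,z),\,0\big)\,\chi_2(z)$;
- $\bar\partial\chi$ solves (11) with source $\big(0,\,Y(\bar z,\cdot)^*\big)\,\chi_1(\bar z)$.

For $\psi_1=\chi_1(\bar z)$ and $\psi_2=\chi_2(z)$ this yields

$$
\partial\psi_1=G\,\psi_2,\qquad \bar\partial\psi_2=G^*\,\psi_1 .
$$

This is the Dirac equation (3) with $\Delta^*=-2iG$, and $\psi=f$ at $t=0$.

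Finally, take $f=(Yg,g)$ with $g=0$ on $x<c$. For $z<c$ the solution of (11) is $\chi=(0,g)$, so $\psi$ vanishes there. By (24), $Y[\Delta]=Y$. Formula (12) is therefore the inverse of the map $\Delta\mapsto Y[\Delta]$.

## VIII. Self-consistency

### A. Uniqueness

Let $(\Delta,\rho)$ be any TDHF solution of the chiral model. If a solution $\psi$ of the Dirac equation vanishes for $t\ge0$, $z<c$, so does $K(t)\psi(t)$, because $K(t)$ is causal. By (18), $K(t)\psi(t)$ is again a solution.

According to (24), $K(0)$ therefore leaves the spinors $(Y[\Delta]g,\,g)$ invariant as a subspace. Thus $Y[\Delta]$ is the unique solution of (19), and by Sec. VII the potential and the spinors are given by (12). The reflection (7) settles $t\le0$.

### B. Existence

Take an admissible initial state. Let $Y$ solve (19), and let $\tilde Y$ solve the same equation for the reflected state. Through (12) and (7) they define $\Delta$ for $t\ge0$ and $t\le0$, respectively. Both halves reduce to the prescribed potential at $t=0$, so $\Delta$ is Hölder on the whole plane. Let $U(t)$ be its propagator.

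The solutions (22) and their reflected counterparts form the two columns of an operator $W(t)\in1+\mathcal V$, with

$$
U(t)W(0)=W(t)T_t,\qquad W(0)=\begin{pmatrix}1&Y\\ \tilde Y&1\end{pmatrix}.
$$

Explicitly, the second column of the kernel of $W(t)-1$ is $w(x-t,x+t;\,y-t)$. On the diagonal $x=y$ this kernel has $v_{12}=\frac i2\Delta^*(x,t)$ and, by reflection, $v_{21}=-\frac i2\Delta(x,t)$. Hence

$$
-i[\sigma_3,v]=M(x,t). \tag{25}
$$

The two Riccati equations say that $W(0)$ block-diagonalizes $K(0)$:

$$
K(0)W(0)=W(0)(\sigma_3L+iD),\qquad D={\rm diag}\big(A_{11}+A_{12}\tilde Y,\ A_{22}+A_{21}Y\big)\in\mathcal V .
$$

Since $T_t$ commutes with $\sigma_3L$, it follows that

$$
U(t)K(0)U(t)^{-1}=W(t)\big(\sigma_3L+iT_tDT_{-t}\big)W(t)^{-1}.
$$

By rule (iii) and (25), the right-hand side equals $\sigma_3L+iA(t)$, where $A(t)$ has kernel $M(x,t)\ell(x-y)+r(x,y;t)$. The function $r$ is jointly Hölder for $x\ge y$, and

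$$
r(x,x;t)={\rm diag}\big(r_{11}(x+t,x+t;0),\ r_{22}(x-t,x-t;0)\big). \tag{26}
$$

By (17), $\rho(t)=U(t)\rho(0)U(t)^\dagger$ has the form (5), with $a$ continued to $x<y$ by hermiticity. The matrix (26) is real and diagonal. Therefore $r$ is Hölder across $x=y$, and the gap equation holds at all times. The Pauli principle is preserved because $U(t)$ is unitary.

### C. Reduction to the GN model

Charge conjugation sends $r_{21}$ to $r_{21}^*$, and it commutes with $U(t)$ when the potential is real. If $(S,\rho)$ solves the GN problem, then $(S,\bar\rho)$ solves the chiral problem. This gives uniqueness and formula (12).

Conversely, let $\rho(0)$ be admissible for the GN model. Then $\bar\rho(0)$ is admissible for the chiral model and invariant under (8). By uniqueness the resulting solution is invariant too, so its potential is real. The difference $\rho(0)-\bar\rho(0)$ has a Hölder kernel, which stays Hölder when it is propagated in both arguments. It also stays odd under charge conjugation, and so does not contribute to ${\rm Re}\,r_{21}$. This completes the proof of the theorem.

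## IX. Bound states and factorized scattering in a medium

We now add any number of solitons to a given solution $(\Delta,\rho)$ of the chiral model. On bounded time intervals, we assume that $\Delta$ is bounded and that the local Hölder norms of $\Delta$ and $r$, for a fixed exponent, grow at most polynomially in space. Then $K$ acts on spinors whose local Hölder norms decay exponentially as $x\to-\infty$, and (17) and (18) extend to such tails by dominated convergence.

Let $\Psi=(\psi^1,\dots,\psi^n)$ be a $2\times n$ matrix of solutions of (3) with this decay, such that

$$
K\Psi=\Psi\kappa
$$

for a constant $n\times n$ matrix $\kappa$. We call the $\psi^j$ seeds, and define

$$
\Omega=1+\int_{-\infty}^x\Psi^\dagger\Psi\,dy,\qquad \Phi=\Psi\,\Omega^{-1},\qquad Wf=f-\Phi\int_{-\infty}^x\Psi^\dagger f\,dy .
$$

*If the matrix $\nu=\frac12+(\kappa-\kappa^\dagger)/2\pi i$ obeys $0\le\nu\le1$, then*

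$$
\Delta'=\Delta-2i\sum_{j,k}\psi^j_2\,(\Omega^{-1})_{jk}\,\psi_1^{k*},\qquad
\rho'=W\rho W^\dagger+|\Phi\rangle\,\nu\,\langle\Phi| \tag{27}
$$

*is again a TDHF solution. For diagonal $\kappa$ the condition on $\nu$ holds automatically.*

To prove this, use $\partial_t\int^x\Psi^\dagger f=\Psi^\dagger\sigma_3f$ for solutions $f$. Direct differentiation then shows that $\Phi$ and $Wf$ solve the Dirac equation with mass matrix $M'=M+i[\sigma_3,\Phi\Psi^\dagger]$. This is the potential in (27).

Hence $K'=WKW^{-1}$ obeys (18) for the new potential. By rule (iii) with $v=-\Phi\Psi^\dagger$, it has the form (15) with mass matrix $M'$ and with unchanged $r(x,x)$. The gap equation therefore holds, and it remains to identify the state.

From $\Phi^\dagger\Phi=-\partial_x\Omega^{-1}$ one finds $W^{-1}f=f+\Psi\int^x\Phi^\dagger f$. Thus

$$
W\Psi=\Phi,\qquad W^{-1}=W^\dagger+|\Psi\rangle\langle\Phi|,\qquad WW^\dagger+|\Phi\rangle\langle\Phi|=1 .
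$$

It follows that $K'=WKW^\dagger+|\Phi\rangle\kappa\langle\Phi|$, and (17) gives the state $\rho'$ in (27). The Pauli principle follows from (27) and

$$
1-\rho'=W(1-\rho)W^\dagger+|\Phi\rangle(1-\nu)\langle\Phi| .
$$

If no combination of the seeds is normalizable, the columns of $\Phi$ are orthonormal bound states and $\nu$ is their occupation matrix.

For diagonal $\kappa$, let $P$ project onto a half line $x<c$. Causality gives $\langle P\psi^j,KP\psi^j\rangle=\kappa_j\|P\psi^j\|^2$. We take the imaginary part at finite $\epsilon$ in (16) and use the $L^2$ convergence of the truncated Hilbert transform. The result is

$$
\nu_j=\frac{\langle P\psi^j,\rho\,P\psi^j\rangle}{\|P\psi^j\|^2}\in[0,1], \tag{28}
$$

independently of $c$ and $t$. This completes the proof.

Seeds exist in every static background of this class. For each $E$ outside the spectrum of $h$, real or complex, the equation $h\psi=E\psi$ has a solution which decays exponentially at $-\infty$. It is unique up to a factor, because the Wronskian is constant. By (18), $K\psi$ is another such solution, so $\psi e^{-iEt}$ is a seed.

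This applies in particular to thermal states and to the crystal [12]. There $\rho$ is a smooth function of $h$, and the standard large-momentum expansion $\rho=\frac12(1+\sigma_3\,{\rm sgn}\,k)-M/2|k|+O(k^{-2})$ supplies the required regularity.

In the GN model we apply the construction to $\bar\rho$ and take the seeds in pairs $\psi$, $C\psi$. Then $W$ commutes with $C$, the new potential is real, and the two members of a pair have occupations $\nu$ and $1-\nu$. Each pair describes one baryon. Only the even part of the state enters the gap equation. We may therefore use the original $\rho$ in (27), together with any occupations $\nu_\pm\in[0,1]$ of the pair which satisfy

$$
\nu_+-\nu_-=2\nu-1 . \tag{29}
$$

Equations (27) and (28) establish factorization in the sense of Ref. [4], now in a medium. The occupation $\nu_j$ involves only seed $j$, and $\Omega_{jk}$ involves only seeds $j$ and $k$. These one- and two-body quantities determine the solution at all times, however many solitons overlap.

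## X. Illustrative examples

### A. The vacuum

For $p=\sin w$ with $0<{\rm Re}\,w<\pi$, the Laplace transform of $\mathrm K_0$ is $(\pi/2-w)/\cos w$. Equations (4) and (15) then give

$$
K\,e^{px}=i\,\frac{w-\pi/2}{\cos w}\,(ip\sigma_3+\sigma_1)\,e^{px}.
$$

This commutes with $h$, as required by (18).

At large $p$, the ratio of components of the right-moving eigenvector is $i(p-\sqrt{p^2-1})$. It is the Laplace transform of $Y=i\,\mathrm I_1(u)/u=\frac i2(1+u^2/8+\dots)$, where $\mathrm I_1$ is the modified Bessel function. As a check on (12), put $u=2t$. The term $-Y_IY_I^\dagger Y_I$ contributes $-\frac i2u^2/8$ at the corner $(\bar z,z)$, so $\Delta=1$ to this order.

A seed with $w=\varphi+i\xi$ and $E=\cos w$ has

$$
\kappa=-\xi+i(\varphi-\pi/2),\qquad \nu=\varphi/\pi .
$$

The eigenvalue of $K$ thus encodes both the rapidity $\xi$ of the soliton and its known filling fraction [5,10]. For a baryon with $\nu_-=1$, Eq. (29) becomes the relation $\sin\varphi=\sin(\pi\nu_+/2)$ of Ref. [8].

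### B. The multi-baryon coefficients of Fitzner and Thies

For plane-wave seeds, (27) is the potential of Dunne and Thies. We use their expansion of it (Ref. [6], Sec. III B). For poles $\zeta_j$ in the upper half plane, let $u_j$ be positive multiples of $|e^{i(\zeta_j^*\bar z-z/\zeta_j^*)/2}|^2$, and define

$$
\mathcal D[u]=\sum_{J}\ \prod_{j\in J}u_j\prod_{\substack{j<k\\ j,k\in J}}\Big|\frac{\zeta_j-\zeta_k}{\zeta_j-\zeta_k^*}\Big|^2 , \tag{30}
$$

where $J$ runs over all subsets of the poles. The potential and the two reduced components of the continuum spinor with spectral parameter $\zeta$ are $\mathcal D[\tau u]/\mathcal D[u]$. The weights $\tau_j$ are, respectively, $\zeta_j/\zeta_j^*$, $(\zeta-\zeta_j^*)/(\zeta-\zeta_j)$, and the product of these two.

We show that (30) yields exactly the coefficients conjectured in Secs. IV and V of Ref. [4], whose notation we adopt in this subsection. Baryon $i$ has $Z_i=-e^{-i\varphi_i}$ and $\eta_i=e^{\xi_i}$. We assign to it two poles,

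$$
\zeta_{i,+}=\frac{Z_i}{\eta_i},\qquad \zeta_{i,-}=-\frac1{Z_i\eta_i},\qquad
u_{i,\pm}=\frac{U_i}{\cos\varphi_i}\prod_{l<i}\delta_{li}.
$$

With $H=\cosh(\xi_i-\xi_j)$, $c_\pm=\cos(\varphi_i\pm\varphi_j)$ and $s=\sin2\varphi_i\sin2\varphi_j$, the two-baryon quantities of Ref. [4] become, for $i<j$,

$$
\delta_{ij}=\frac{(H+c_-)(H-c_+)}{(H-c_-)(H+c_+)},\qquad
d_{ij}=-\frac{2(H-c_-)(H+c_+)}s,\qquad
B_{ij}\pm1=-\frac{2(H^2-c_\mp^2)}s .
$$

The pair factor in (30) is $\cos^2\varphi_i$ for the two poles of one baryon. For poles of different baryons, with equal or opposite signs, it is

$$
b^{+}_{ij}=\frac{H-c_-}{H-c_+},\qquad b^-_{ij}=\frac{H+c_+}{H+c_-}.
$$

Comparing these expressions, we find

$$
b^\pm_{ij}=\frac{B_{ij}\pm1}{d_{ij}\,\delta_{ij}},\qquad b^+_{ij}\,b^-_{ij}=\frac1{\delta_{ij}} . \tag{31}
$$

*Reducible coefficients.* Compare the coefficient of $U_1^{i_1}\cdots U_n^{i_n}$ with the one in which baryon $k$ is absent. For $i_k=0$ their ratio is $\prod_{l>k}\delta_{kl}^{i_l}$, by the definition of $u_{l,\pm}$. For $i_k=2$, the second identity in (31) turns the ratio into $\tau_{k,+}\tau_{k,-}\prod_{l<k}\delta_{lk}^{2-i_l}$. The product $\tau_{k,+}\tau_{k,-}$ equals 1 for the potential and the transmission amplitude $T_k$ for the spinors. These are the recursion relations of Ref. [4].

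*Irreducible coefficients.* The monomial $U_1\cdots U_n$ selects one pole $\epsilon_i=\pm1$ from each baryon. Put $R_i=(\tau_{i,+}-\tau_{i,-})/(\tau_{i,+}+\tau_{i,-})$. By (31), the coefficient is

$$
\frac{\prod_i(\tau_{i,+}+\tau_{i,-})/\cos\varphi_i}{\prod_{i<j}d_{ij}}\ \cdot\ 2^{-n}\sum_{\epsilon}\prod_i(1+R_i\epsilon_i)\prod_{i<j}(\epsilon_i\epsilon_j+B_{ij}). \tag{32}
$$

Expand the last product. A term in which the index $i$ occurs in $n_i$ of the factors $B$ contains $\epsilon_i^{\,n-1-n_i}$. Averaging over $\epsilon_i$ gives $R_i$ if this exponent is odd, and 1 otherwise. This is precisely the rule which defines the combinatorial expression $\mathcal C_n$ of Ref. [4]. That rule is thus the high-temperature expansion of an Ising sum.

Inserting the weights, with $\tau=1$ for the denominator, gives the following one-baryon quantities.

| Polynomial | $(\tau_{i,+}+\tau_{i,-})/\cos\varphi_i$ | $R_i$ |
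|---|---|---|
| $\mathcal D$ | $b_1^i$ | $0$ |
| $\mathcal N$ | $a_1^i$ | $\rho_i$ |
| $\mathcal N_1$ | $c_1^i$ | $-\mu_i$ |
| $\mathcal N_2$ | $d_1^i$ | $-\nu_i$ |

A common sign of all the $R_i$ drops out of (32) under $\epsilon\to-\epsilon$. The conjectured formulas therefore hold for every number of baryons. Their self-consistency follows from Sec. IX.

### C. States outside the soliton family

The admissible states form a convex set, so different flavors may be prepared in different configurations. For example, put each flavor into the state of a static kink, with the centers distributed uniformly over $[-d,d]$. This state is admissible, with

$$
S(x,0)=\frac1{2d}\ln\frac{\cosh(x+d)}{\cosh(x-d)} .
$$

This broadened kink has branch points in complex $x$, whereas the potentials of Refs. [4–6] are meromorphic. It is therefore not a snapshot of any of them. Its evolution is given by (10)–(12).

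As a second example, start from a homogeneous equilibrium state at positive temperature. For momenta $|k|\le k_0$, its occupation numbers stay away from 0 and 1. We may add any hermitian operator $\delta\rho$ of sufficiently small norm which acts within this momentum range and has $\delta\rho_{21}(x,x)=0$. The resulting admissible states depend on arbitrary band-limited functions of two variables, and need not approach equilibrium at spatial infinity.

## XI. Summary and conclusions

We have solved the TDHF equations of the massless GN model and of its chiral version for every admissible initial state. The central fact is that the gap equation expresses the conservation of the triangular part of the density matrix. An invariant subspace of this operator determines a Volterra kernel, from which the mean field and all the spinors follow by a linear equation. The same operator fixes the occupation of solitons in a medium. It shows that the factorization observed by Fitzner and Thies persists at finite temperature and density.

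Three questions remain open. We have not derived the long-time asymptotics of (12), which should describe how a general state separates into solitons and radiation. We have assumed the gap equation at the initial time, which excludes a sudden change of the coupling. Finally, a bare fermion mass adds a constant to (6) and spoils the conservation law (18), so the massive model requires a different approach.
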